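\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cK}{\mathcal{K}}
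\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Xdiv}{X^{\mathrm{div}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[An equivariant valuative criterion for big classes]{An equivariant valuative criterion for K-stability of big classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan and Reboulet characterised uniform K-stability of a big line bundle through divisorial measures. We show that, in the presence of a group action, only invariant measures are needed. For K-semistability this holds for every linear algebraic group. For uniform K-stability, measured in the birationally invariant norm, it holds for every finite group provided the section ring has no extra grading, and more generally for reductive groups relative to a maximal torus. The proofs are algebraic, and assume no finite generation.
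\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Yau--Tian--Donaldson correspondence identifies the polarised manifolds carrying a constant scalar curvature K\"ahler (cscK) metric with those satisfying a uniform version of K-stability \cite{Li-cscK,BJ-ytd,DZ,Tru}. For Fano varieties, two principles make K-stability possible to check. The first is the valuative criterion of Fujita and Li \cite{Fuj,Li-val}, which replaces test configurations by divisorial valuations. The second is equivariance: when a group acts, only invariant valuations matter. This was proved by Zhuang \cite{Zhu}, following Datar--Sz\'ekelyhidi \cite{DS} and Liu--Zhu \cite{LZ}.

The first principle was extended to all ample line bundles by Boucksom--Jonsson \cite{BJ-div}, with valuations replaced by divisorial measures. Dervan--Reboulet \cite{DR} then defined uniform K-stability for big line bundles, and proved that it is equivalent to divisorial stability. Their non-Archimedean Calabi--Yau theorem has since been extended by Reboulet--Wu \cite{RW}.

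Beyond the Fano setting, the second principle is known for smooth polarised varieties through analysis. Its uniform version comes from the existence theory of cscK metrics \cite{Li-cscK,BJ-ytd}, and Tian--Zhang \cite{TZ} recently proved it for K-semistability and reductive groups, using optimal destabilising geodesic rays. Equivariant divisorial stability of polarised varieties is also studied in \cite{DP}. The purpose of this article is to prove the second principle for all big line bundles, by algebraic means.

\subsection*{Main results}

Let $L$ be a big line bundle on a smooth complex projective variety $X$, with section ring $R$. We write $\Bir(X,L)$ for the linear algebraic group of graded automorphisms of $R$ modulo scalars.

A divisorial measure $\mu$ has a $\beta$-invariant $\beta(\mu)$ and a norm $\|\mu\|$, defined in \cite{DR}. We measure uniformity by
$$\|\mu\|^\circ=\|\mu\|-\int\sigma\,d\mu,$$
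where $\sigma(v)$ is the asymptotic vanishing order of $L$ along $v$. The two norms are equal when $L$ is nef. In general it is $\|\cdot\|^\circ$ which depends only on $R$, and Example \ref{ex:cusp} shows that the correction is needed for uniform K-stability to be a birational notion. For a reductive group $G$, we say that $(X,L)$ is \emph{$G$-divisorially stable} if $\beta$ dominates a positive multiple of this norm on $G$-invariant divisorial measures, the norm being reduced by the centre of $G$. The same condition on $G$-equivariant test configurations is \emph{$G$-uniform K-stability}; see Definition \ref{def:stab}.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety, $L$ a big line bundle on $X$, and $G$ a linear algebraic group acting on $(X,L)$.
\begin{enumerate}[(i)]
\item $(X,L)$ is K-semistable if and only if $\beta(\mu)\geq0$ for every $G$-invariant divisorial measure $\mu$.
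\item Suppose $G$ is finite. Then $(X,L)$ is uniformly K-stable if and only if it is $G$-divisorially stable and $\Bir(X,L)$ contains no copy of $\C^*$.
\item Suppose $G$ is reductive, with maximal torus $T$. Then $(X,L)$ is $T$-uniformly K-stable if and only if it is $G$-divisorially stable and the image of $T$ is a maximal torus of $\Bir(X,L)$.
\end{enumerate}
\end{theorem}

The criterion \cite[Theorem 1.1]{DR} corresponds to the trivial group. Part (ii) is a special case of (iii). The condition on tori cannot be dropped, as the icosahedral group acting on $\pr^1$ shows. Part (i) allows non-reductive groups, unlike \cite{TZ}, and the theorem extends at once to singular varieties (Remark \ref{rmk:sing}). When $L$ is not nef, we do not know whether (ii) and (iii) remain true for the uncorrected norm.

The proof rests on an averaging procedure. A test configuration filters not only $R$, but the bigraded ring $\bigoplus H^0(X,mK_X+lL)$, and its non-Archimedean Mabuchi functional is the derivative of the volume of this filtration in the direction of $K_X$. Replacing the filtration by its Harder--Narasimhan filtration with respect to $G$-stable subspaces makes it invariant, and changes no volume. The result need not be divisorial. Using weak positivity of direct images, we show that it retains a property which we call admissibility (Theorem \ref{thm:mean}). This suffices to approximate it by equivariant test configurations without increasing the Mabuchi functional in the limit (Theorem \ref{thm:reg}).

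For uniform stability, the difficulty is that the average of a nontrivial filtration can be nearly trivial. We show that a sequence of test configurations with this behaviour, and with Mabuchi functional tending to zero, has a limit on a large subalgebra of the bigraded ring. A Tannakian argument shows that the limit is induced by a torus.

Several ideas come from elsewhere. The passage from filtered vector spaces to bundles on curves is due to Faltings--W\"ustholz \cite{FW}. Harder--Narasimhan filtrations are combined with semipositivity in work on the CM line bundle \cite{CP,XZ}. Perturbing a potential by the log discrepancy appears in \cite{DZ,BJ-ytd}, and generic limits of filtrations in \cite{BlJ}. The overall strategy is an algebraic counterpart of the convexity and uniqueness theorems of Berman--Berndtsson \cite{BB}.

\section{K-stability and filtrations}

We set $n=\dim X$, $K=K_X$, $V=\vol(L)$ and $\kappa=\langle L^{n-1}\rangle\cdot K$. We write
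$$R_{m,l}=H^0(X,mK+lL),\qquad R_k=R_{0,k},\qquad \bR=\C\oplus\bigoplus_{m\geq0,\ l\geq1}R_{m,l}.$$
The set $\Xdiv$ consists of the trivial valuation and the positive rational multiples of the valuations $\ord_E$, for $E$ a prime divisor over $X$. The log discrepancy is denoted $A$, and $\sigma(v)=\inf\{v(s)/k: 0\neq s\in R_k,\ k\geq1\}$.

An action on $(X,L)$ includes a linearisation of $L$, so induces an action on $\bR$. For $k\gg0$, the space $R_k\oplus R_{k+1}$ generates the ring of homogeneous fractions of $R$. The affine group scheme $\Aut(R)$ of graded automorphisms acts faithfully on this space, so it is a linear algebraic group, as is $\Bir(X,L)=\Aut(R)/\C^*$.

\subsection{Preliminaries on positivity}

For classes on birational models of a projective variety of dimension $d$, we write $\alpha\leq\alpha'$ if $\alpha'-\alpha$ is pseudoeffective on a common model. Pullbacks are omitted. On the big cone, $\vol^{1/d}$ is concave and $\vol$ is $C^1$ with differential $d\langle\alpha^{d-1}\rangle$ \cite{BFJ}. We use four further facts.

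\begin{enumerate}
\item[(P1)] Let $W_\bullet$ be a graded linear series with $W_k$ birational for $k\gg0$, and let $kP_k$ be the moving part of $W_k$ on a resolution. Then $P_k^d\to\vol(W_\bullet)$ \cite[Theorem 3.5]{LM}.
\item[(P2)] Given a class $D$ and an ample class $H$, there is a constant $C$ such that $\vol(P+\eps D)\geq P^d+d\eps P^{d-1}\cdot D-C\eps^2$ for $|\eps|\leq1$ and every nef class $P\leq H$ on a higher model \cite[Corollary 3.4]{BFJ}.
\item[(P3)] Given $\Omega,\eta>0$, there is $\delta>0$ such that nef classes $P'\leq P$ with $\Omega-\delta\leq P'^d\leq P^d\leq\Omega$ satisfy $P\leq(1+\eta)P'$. This follows from the Diskant inequality \cite[Theorem F]{BFJ}.
\item[(P4)] There is a constant $C$ with $v(D)\leq CA(v)$ for all $v\in\Xdiv$ and all effective $D\sim_\Q L$ \cite[Theorem A]{BlJ}.
\end{enumerate}

\subsection{Filtrations}

We view a filtration of a finite-dimensional space $W$ as a function $\chi:W\setminus\{0\}\to\R$, with $\chi(0)=+\infty$, such that the sets $F^\lambda W=\{\chi\geq\lambda\}$ are subspaces. The \emph{weight} $\wt(U)$ of a subspace $U$ is the sum of the jumping numbers of $\chi|_U$. A filtration of $\bR$ is a filtration of each $R_{m,l}$ such that $\chi(ss')\geq\chi(s)+\chi(s')$ and $|\chi|\leq C(m+l)$ on $R_{m,l}\setminus\{0\}$. Its \emph{translates} are the filtrations $\chi+cl$.

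For small rational $\eps\geq0$, the limit over sufficiently divisible $l$
$$\vol_\eps(\chi)=\lim_{l\to\infty}\frac{\wt(R_{\eps l,l})}{l\dim R_{\eps l,l}}$$
exists by \cite{BC}. We put $\vol(\chi)=\vol_0(\chi)$ and
\begin{equation}\label{eq:M}
M(\chi)=\liminf_{\eps\to0^+}\frac{\vol_\eps(\chi)-\vol(\chi)}{\eps}.
\end{equation}

The remaining invariants involve only $R$. Let $\lambda_{\max}$ be the supremum of $\chi(s)/k$ over $0\neq s\in R_k$ and $k\geq1$, and define $y(\lambda)\in[0,1]$ by
$$y(\lambda)^n=\lim_{k\to\infty}\frac{\dim F^{k\lambda}R_k}{\dim R_k}\qquad(\lambda<\lambda_{\max}).$$
By \cite{BC}, (P1) applies to the series $(F^{k\lambda}R_k)_k$, the function $y$ is concave, and the jumping numbers on $R_k$, divided by $k$, equidistribute to a probability measure $\nu$ with $\nu[\lambda,\infty)=y(\lambda)^n$. We set
$$J(\chi)=\lambda_{\max}-\vol(\chi),\qquad|\chi|=\int|\lambda-\vol(\chi)|\,d\nu .$$
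Write $J=J(\chi)$. Markov's inequality gives the first of the following bounds for $\eta>0$. The second follows by concavity when $J>0$, and it implies the lower bound in the third:
\begin{equation}\label{eq:markov}
y(\vol(\chi)-\eta)^n\geq\frac{\eta}{\eta+J},\quad y\big(\vol(\chi)+\tfrac J2\big)^n\geq2^{-2n-1},\quad 2^{-2n-1}J\leq|\chi|\leq2J.
\end{equation}

\subsection{Test configurations and divisorial measures}

A \emph{datum} $x=(\Sigma,t)$ is a finite set $\Sigma=\{v_i\}\subset\Xdiv$ with a vector $t\in\R^\Sigma$. It defines a filtration of $\bR$ by
$$\chi_x(s)=\min_i\{v_i(s)+mA(v_i)+lt_i\},\qquad s\in R_{m,l}.$$
We write $S_L(t)=\vol(\chi_x)$, and use the same notation for other big classes.

A \emph{model} is a smooth projective variety $Y$ with a $\C^*$-equivariant birational morphism to $X\times\pr^1$, whose central fibre $Y_0=\sum b_iE_i$ has simple normal crossing support. The morphism need not be an isomorphism away from $Y_0$. Let $z$ be the coordinate on $\pr^1$. Then $b_i^{-1}\ord_{E_i}$ is the Gauss extension $\sum f_jz^j\mapsto\min_j\{v_i(f_j)+j\}$ of some $v_i\in\Xdiv$ \cite[Section 4]{BHJ}. Put $\cL_t=L+\sum b_it_iE_i$. The sections of $\lfloor k\cL_t\rfloor$ form the space $\bigoplus_{j\geq0}z^{-j}F^jR_k$, so
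\begin{equation}\label{eq:volY}
\vol(\cL_t)=(n+1)\vol(L)S_L(t)\qquad\text{if all }t_i+\sigma(v_i)>0.
\end{equation}
The condition is open in $(L,t)$. Every datum arises from a model after adding valuations with large coefficients, which changes nothing. Hence $S_L(t)$ extends to a $C^1$ function of the big class $L$ and of $t$. It is concave in $t$ \cite[Proposition 3.9]{DR}.

The Monge--Amp\`ere measure of $x$ is $\MA(x)=\sum\mu_i\delta_{v_i}$, where $\mu_i=\partial S_L/\partial t_i$. Writing $A$ also for the vector $(A(v_i))_i$, we have $\vol_\eps(\chi_x)=S_{L+\eps K}(t+\eps A)$. Therefore
$$M(x):=M(\chi_x)=\sum_i\mu_iA(v_i)+\nabla_KS_L(t).$$
For the datum of a test configuration, this is its non-Archimedean Mabuchi functional \cite[Lemmas 4.12 and 4.18]{DR}. A $G$-equivariant test configuration has a $G$-invariant datum. Conversely, every $G$-invariant datum arises in this way, by extracting the Gauss extensions of its valuations through equivariant blowups. We therefore work with data throughout.

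For a divisorial measure $\mu=\sum\mu_i\delta_{v_i}$, the invariants of \cite{DR} are
$$\|\mu\|=\sup_t\Big\{S_L(t)-\sum\mu_it_i\Big\},\qquad\beta(\mu)=\sum\mu_iA(v_i)+\nabla_K^-\|\mu\|,$$
where $\nabla^-$ is the left derivative with respect to $L$. We use their main results in the following form.

\begin{proposition}[{\cite{DR}}]\label{prop:DR}
The data supported on $\operatorname{supp}\mu$ with $\MA(x)=\mu$ form a nonempty convex set, on which $M$ has minimum $\beta(\mu)$. Every datum with $\MA(x)=\mu$ satisfies $M(x)\geq\beta(\mu)$ and $\nabla_LS_L(t)=\|\mu\|$.
\end{proposition}

\begin{proof}
We have $S_L(t)\leq\min_it_i+C$, locally uniformly in $L$. When all $\mu_i>0$, the concave function defining $\|\mu\|$ is therefore proper modulo translation, and its maximisers are the solutions of $\MA(x)=\mu$. Danskin's theorem \cite[Theorem 4.15]{DR} gives the first claim. For any solution, $\|\mu\|_{L'}\geq S_{L'}(t)-\sum\mu_it_i$ for $L'$ near $L$, with equality at $L$. Taking left derivatives gives $M(x)\geq\beta(\mu)$. The last claim follows by differentiating $S_{cL}(ct)=cS_L(t)$.
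\end{proof}

We put $\|x\|^\circ=\|\MA(x)\|^\circ$. This norm satisfies the inequalities familiar from the ample case.

\begin{lemma}\label{lem:norm}
Every datum satisfies $n^{-1}J(\chi_x)\leq\|x\|^\circ\leq nJ(\chi_x)$.
\end{lemma}

\begin{proof}
Translate so that $\lambda_{\max}=0$. Including the trivial valuation with coefficient $0$ can only lower $S$ near $(L,t)$, and does not change its value there. It therefore does not change the derivatives of $S$, and we assume it done. For rational $b\geq0$ let
$$g(b)=S_{(1+b)L}(t-b\sigma)=-\int_{-\infty}^0(1-y_b(\lambda)^n)\,d\lambda.$$
Here $y_b(\lambda)^n$ is the asymptotic relative dimension of the subspace of $R_{(1+b)k}$ defined by $v_i\geq k(\lambda-t_i+b\sigma(v_i))$ for all $i$. We have $g(0)=-J$ and $g'(0)=\|x\|^\circ$.

Choose $u\in R_{bk}$ with $v_i(u)=bk\sigma(v_i)+o(k)$ for all $i$. If $su$ lies in this subspace, then $s\in F^{k\lambda-o(k)}R_k$. Comparing codimensions gives $(1+b)^n(1-y_b^n)\geq1-y^n$, and so $g'(0)\leq nJ$.

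On the other hand the subspace contains $F^{k\lambda}R_k\cdot R_{bk}$, so $(1+b)y_b\geq y+b$ by the Brunn--Minkowski inequality for Okounkov bodies. Thus
$$g'(0)\geq\int_{-\infty}^0q(y)(1-y^n)\,d\lambda,\qquad q(y)=\frac{ny^{n-1}(1-y)}{1-y^n}.$$
By concavity of $y$, the image of $d\lambda$ under $y$ has nondecreasing density on $[0,1)$. The function $q$ is also nondecreasing, and has mean $1/n$ for the measure $(1-y^n)\,dy$. Chebyshev's integral inequality gives $g'(0)\geq J/n$.
\end{proof}

\subsection{Equivariant stability}\label{sec:twist}

Let a torus $T$ act on $(X,L)$, and let $N(T)$ be its cocharacter lattice. The \emph{twist} of a $T$-invariant filtration $\chi$ by $\xi\in N(T)_\R$ is the $T$-invariant filtration with $\chi_\xi(s)=\chi(s)+\langle\xi,\alpha\rangle$ for eigenvectors $s$ of weight $\alpha$. We identify $\xi$ with the twist of the zero filtration, and set $|\chi|_T=\inf_\xi|\chi_\xi|$. Computing in adapted bases of eigenvectors shows that $\xi\mapsto|\chi_\xi|$ is convex, and that
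\begin{equation}\label{eq:twist}
\vol_\eps(\chi_\xi)=\vol_\eps(\chi)+\vol_\eps(\xi),\qquad\big||\chi_\xi|-|\xi|\big|\leq|\chi|.
\end{equation}

Valuations can also be twisted \cite{Li-G}. Birationally, $X$ is the product of a variety $B$ and a quotient of $T$ with coordinates $\tau_a$. An invariant $v\in\Xdiv$ has the form $\sum f_\alpha\tau^\alpha\mapsto\min\{v_B(f_\alpha)+\langle\eta,\alpha\rangle\}$. For rational $\xi$, one obtains $v_\xi$ by adding $\xi$ to $\eta$. For a rational volume form $\omega=\omega_B\wedge\bigwedge d\tau_a/\tau_a$, we have
\begin{equation}\label{eq:form}
v(\omega)+A(v)=v_B(\omega_B)+A_B(v_B),
\end{equation}
independently of $\eta$. Fix a semi-invariant rational section $s_1$ of $L$. Every eigenvector in $R_{m,l}$ is of the form $f\omega^ms_1^l$ with $f$ semi-invariant. It follows that, for a $T$-invariant datum $x$, the twist $(\chi_x)_\xi$ is the filtration of a datum $x_\xi$ supported on the $(v_i)_\xi$. By \eqref{eq:twist}, $\MA(x_\xi)$ is the twist $\MA(x)_\xi$, and $M(x_\xi)-M(x)$ is linear in $\xi$.

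\begin{definition}\label{def:stab}
We say $(X,L)$ is \emph{K-semistable} if $M(x)\geq0$ for every datum. Let $G$ be reductive, let $Z$ be the identity component of its centre, and put $\|\mu\|^\circ_Z=\inf_{\xi\in N(Z)_\Q}\|\mu_\xi\|^\circ$. We say $(X,L)$ is:
\begin{enumerate}[(i)]
\item \emph{$G$-uniformly K-stable} if there is $\delta>0$ with $M(x)\geq\delta\|\MA(x)\|_Z^\circ$ for all $G$-invariant data $x$;
\item \emph{$G$-divisorially stable} if there is $\delta>0$ with $\beta(\mu)\geq\delta\|\mu\|^\circ_Z$ for all $G$-invariant divisorial measures $\mu$.
\end{enumerate}
\emph{Uniform K-stability} is (i) for the trivial group.
\end{definition}

By Lemma \ref{lem:norm} and \eqref{eq:markov}, the quantities $\|\MA(x)\|^\circ_Z$ and $|\chi_x|_Z$ are comparable, with constants depending only on $n$. If $(X,L)$ is K-semistable, then $M(x_\xi)=M(x)$, since a linear function that is bounded below vanishes.

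\begin{example}\label{ex:cusp}
Take a surface in $\pr^3$ of large degree whose only singularity is the cusp $xyz+x^4+y^4+z^4=0$. On its minimal resolution $X$, its ample canonical class pulls back to $L_0=K_X+E$, where $E$ is a triangle of rational curves. Let $X'$ be the blowup of a node of $E$, with exceptional curve $F$. Then $L_0=K_{X'}+E'$, where $E'$ is a reduced cycle containing $F$.

If $D$ is effective and contracted to the cusp, then $S_{L+cD}(t)=S_L(t+c(v_i(D))_i)$ for $c\geq0$, so $\nabla_DS_L=\sum\mu_iv_i(D)$. On $(X',L_0+F)$ this gives
$$M(x)=\sum\mu_i\big(A(v_i)-v_i(E')\big)+\|x\|^\circ\geq\|x\|^\circ,$$
and likewise on $(X,L_0)$. Both pairs are thus uniformly K-stable, and on the second the two norms agree.

On $(X',L_0+F)$, consider the datum formed by the trivial valuation and $\ord_F$, with coefficients $0$ and $-1-\eta$ for small $\eta>0$. Let $\mu_F>0$ be the mass of $\ord_F$. Then $M(x)=\|x\|^\circ\leq2J(\chi_x)\leq2\eta\mu_F$, whereas $\|\MA(x)\|\geq\mu_F$. So this pair is not uniformly K-stable for the uncorrected norm. The birational invariance in \cite[Theorem 1.2]{DR}, which we do not use, therefore requires the correction.
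\end{example}

\section{Averaging filtrations}

\subsection{Harder--Narasimhan means}

Let $d$ be a function on the subspaces of a finite-dimensional space $W$. Assume that it takes finitely many values, that $d(0)=0$, and that $d(U+U')+d(U\cap U')\geq d(U)+d(U')$. Its Harder--Narasimhan filtration is
\begin{equation}\label{eq:HN}
s\mapsto\max_{U\ni s}\ \min_{U'\subsetneq U}\frac{d(U)-d(U')}{\dim U/U'}.
\end{equation}
Each step $U$ of this filtration, including $W$, has weight $d(U)$. One calls $W$ \emph{semistable} of slope $\lambda$ if \eqref{eq:HN} is constantly $\lambda$.

The \emph{mean} of filtrations $\chi_1,\dots,\chi_r$ is obtained by taking $d$ to be the average of their weight functions. In characteristic zero, tensor products of semistable multi-filtered spaces are semistable \cite[Theorem 4.1]{FW}, \cite{Tot}. Consequently the mean of filtrations of $\bR$, taken in each bidegree, is again multiplicative.

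A \emph{filtered $G$-module} is a finite-dimensional representation of $G$ with a filtration $\chi$, not necessarily invariant. Its \emph{$G$-mean} $\chi^G$ is defined by \eqref{eq:HN} with $d=\wt$, allowing only $G$-stable subspaces.

\begin{lemma}\label{lem:generic}
Given finitely many filtered $G$-modules and $\delta>0$, there are $g_1,\dots,g_r\in G$ such that, on each module, the mean of the $\chi\circ g_i$ is within $\delta$ of $\chi^G$.
\end{lemma}

\begin{proof}
Let $d(U)$ be the average, over the components of $G$, of the generic value of $g\mapsto\wt(gU)$. This function is $G$-invariant, and equals $\wt$ on $G$-stable subspaces. Its Harder--Narasimhan filtration is therefore $G$-stable, and equals $\chi^G$.

Choose a countable algebraically closed field $k_0$ over which $G$, the modules and their flags are defined. Take $N$ points $g_i$ in each component of $G$, all generic and independent over $k_0$. A subspace $U\subset W$ is defined over an extension of $k_0$ of transcendence degree at most $(\dim W)^2$, and all but at most $(\dim W)^2$ of the $g_i$ remain generic over this extension. So the average of the $\wt(g_iU)$ tends to $d(U)$ uniformly in $U$ as $N\to\infty$. We conclude by \eqref{eq:HN}.
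\end{proof}

In particular, tensor products of semistable filtered $G$-modules are semistable.

\subsection{Admissible filtrations}

For a filtration $\chi$ and $k\geq1$ with $R_k\neq0$, we define
$$\phi_{\chi,k}(v)=k^{-1}\max_{0\neq u\in R_k}\{\chi(u)-v(u)\}.$$

\begin{definition}
A filtration $\chi$ of $\bR$ is \emph{admissible} if, for all such $k$, all $m,l\geq1$ and all $s\in R_{m,l}$,
\begin{equation}\label{eq:adm}
\chi(s)\geq\inf_{v\in\Xdiv}\{v(s)+mA(v)+l\phi_{\chi,k}(v)\}.
\end{equation}
\end{definition}

The filtration of a datum is admissible, since $\phi_{\chi_x,k}(v_i)\leq t_i$. Admissibility is preserved by translation, by the action of $G$, and by limits which are uniform in each bidegree. If $\chi$ is admissible then so is $\min\{\chi,cl\}$, as one sees by also testing the trivial valuation.

The key result is the following.

\begin{theorem}\label{thm:mean}
The mean of finitely many admissible filtrations is admissible.
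\end{theorem}

We use weak positivity, which goes back to Viehweg, Campana and Fujino, in the form of \cite[Theorem D]{DuM} over a curve. Let $f:Y\to C$ be a fibration of a smooth projective variety over a smooth curve, let $(Y,\Delta)$ be log canonical, and let $B$ be an integral divisor with $B\sim_\Q m(K_{Y/C}+\Delta)$ for an integer $m\geq1$. Then $f_*\cO_Y(B)$ is nef.

\begin{proof}
Let $\bar\chi$ be the mean of $\chi_1,\dots,\chi_r$, with steps $\bar F^a$, and fix $k,m,l$. We use only the spaces $R_k$ and $R_{m,l}$, and the inequality \eqref{eq:adm} relating them. This inequality survives rounding the $\chi_i$ down on $R_k$ and up on $R_{m,l}$. By continuity we may thus assume that all values are rational. After translating, it suffices to show that if $s\neq0$ and
\begin{equation}\label{eq:hyp}
v(s)+mA(v)+l\phi_{\bar\chi,k}(v)\geq0\qquad\text{for all }v\in\Xdiv,
\end{equation}
then $\bar\chi(s)\geq0$. The hypotheses are preserved on multiplying all filtrations by a positive integer. So we may assume that the $\chi_i$ and $\bar\chi$ are integer-valued, and we need only prove $\bar\chi(s)\geq-m-1$.

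\smallskip\noindent\emph{Step 1: bundles on a curve.} Let $C\to\pr^1$ be a cyclic cover of degree $e$, totally ramified at $q_1,\dots,q_r$, and put $Q=\sum q_i$. Let $\varpi$ denote a uniformiser at $q_i$. For a subquotient $W$ of $R_k$ or $R_{m,l}$, let $\cV(W)\subset W\otimes\C(C)$ be the bundle which equals $W\otimes\cO_C$ away from $Q$, and is generated at $q_i$ by the $\varpi^{-\chi_i(u)}u$. Its degree is the sum of the $r$ weights of $W$.

The steps of the Harder--Narasimhan filtration of $\cV(W)$ are Galois invariant, so come generically from subbundles $\mathcal U\subset W\otimes\cO_{\pr^1}$. Such a step has degree $e\deg\mathcal U+O(1)$, and its slope is at least that of $\cV(W)$. For large $e$ this forces $\deg\mathcal U=0$, so $\mathcal U$ is constant. We fix $e$ so large that this holds for $R_k$ and $R_{m,l}$. The Harder--Narasimhan filtrations of their bundles are then given by $r\bar\chi$. In particular, choosing an integer $b\geq\max_{R_k\setminus\{0\}}|\bar\chi|$, the bundle
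$$\mathcal N=\bigoplus_{a=-b}^{b}z^{-a}\,\cV(\bar F^aR_k)(-aQ)$$
is nef. The factors $z^{-a}$ let us regard its local sections as rational sections of $kL$ on $X\times\pr^1_z\times C$.

\smallskip\noindent\emph{Step 2: a log canonical pair.} Let $Y\to X\times\pr^1\times C$ be a sufficiently high resolution, with projection $f:Y\to C$. The sections of $\mathcal N$ generate an invertible sheaf $\cO_Y(P)$, where $P=kL-\Phi$ for a divisor $\Phi$. It is a quotient of $f^*\mathcal N$, so $P+\delta f^*c$ is semiample for a point $c\in C$ and any rational $\delta>0$. We view $\tilde s=s\,(dz/z)^m$ as a rational section of $mK_{Y/C}+lL$, and set
$$D=\dv(\tilde s)-\tfrac lk\Phi\ \sim_\Q\ mK_{Y/C}+\tfrac lkP.$$
We may assume that $D$ has simple normal crossing support.

We claim that the horizontal coefficients of $D$ are at least $-m$. Let $\mathfrak a$ be the fractional ideal on $X\times\pr^1$ generated by the $z^{-a}\bar F^aR_k$ with $|a|\leq b$. Restricting to a general fibre of $f$, we need
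\begin{equation}\label{eq:lc}
w(s)+mA_{(X\times\pr^1,\,X_0+X_\infty)}(w)\geq\tfrac lk\,w(\mathfrak a)
\end{equation}
for all divisorial valuations $w$ on $X\times\pr^1$. This can be checked on an equivariant log resolution, so we may assume that $w$ is $\C^*$-invariant. If $v$ is its restriction to $X$, the log discrepancy in \eqref{eq:lc} is then $A(v)$ \cite[Section 4]{BHJ}.

If $w(z)>0$, scale so that $w(z)=1$. Then $w(\mathfrak a)=-k\phi_{\bar\chi,k}(v)$, and \eqref{eq:lc} is \eqref{eq:hyp}. If $w(z)\leq0$, taking $a=-b$ gives $w(\mathfrak a)\leq\min_{u\in R_k}v(u)$. Then \eqref{eq:lc} follows from \eqref{eq:hyp} applied to arbitrarily large multiples of $v$. This proves the claim.

Let $B$ be obtained from $\lceil D\rceil$ by replacing its negative horizontal coefficients with zero, and put $\Delta=(B-D)/m$. The coefficients of $\Delta$ lie in $[0,1]$. For a general effective $\Theta\sim_\Q(\frac lkP+f^*c)/m$, the pair $(Y,\Delta+\Theta)$ is log canonical, and $B+f^*c\sim_\Q m(K_{Y/C}+\Delta+\Theta)$. Hence $f_*\cO_Y(B)\otimes\cO_C(c)$ is nef.

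\smallskip\noindent\emph{Step 3: a morphism to $\cV(R_{m,l})(mQ)$.} Let $h$ be a local section of $f_*\cO_Y(B)$, viewed as a rational function. Along prime divisors of $X\times\C^*\times(C\setminus Q)$ we have $\Phi\geq0$, and so $B\leq\dv(s)$. Thus, away from $Q$, the product $hs$ is a Laurent polynomial in $z$ with coefficients in $R_{m,l}\otimes\cO_C$. Let $\rho(h)$ be its constant term.

Suppose $h$ is defined near $q_i$, and expand $\rho(h)=\sum_ps_p\varpi^p$ with $s_p\in R_{m,l}$. Given $v\in\Xdiv$, let $w$ be its monomial extension with $w(\varpi)=1$ and $w(z')=0$, where $z'=z/\varpi$. Near $q_i$ the bundle $\mathcal N$ is generated by sections $\varpi^{-\chi_i(u)}u\,z'^{-a}$, and every $u\in R_k$ occurs. Hence $w(\Phi)=-k\phi_{\chi_i,k}(v)$.

The sum of $w(\dv(h\tilde s))$ and $m$ times the log discrepancy of $w$ is the same on every smooth model. Computing it on $X\times\pr^1_{z'}\times C$ and on $Y$ gives
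$$w(hs)+m(A(v)+1)\ \geq\ \tfrac lk\,w(\Phi)-mw(\Delta)+mA_Y(w)\ \geq\ -l\phi_{\chi_i,k}(v),$$
because $(Y,\Delta)$ is log canonical. Since $w(hs)\leq v(s_p)+p$, we obtain
$$v(s_p)+mA(v)+l\phi_{\chi_i,k}(v)\geq-p-m$$
for all $v$. Admissibility of $\chi_i$ yields $\chi_i(s_p)\geq-p-m$. This says that $\rho$ is a morphism $f_*\cO_Y(B)\to\cV(R_{m,l})(mQ)$.

The horizontal part of $B$ is effective, so $h=1$ is a section at the generic point of $C$, and $\rho(1)=s$. Let $W=R_{m,l}/\{\bar\chi>\bar\chi(s)\}$. We have found a nonzero map from a nef bundle to $\cV(W)(mQ+c)$. The maximal slope of the latter is $r\bar\chi(s)+rm+1$, which must therefore be nonnegative.
\end{proof}

\begin{corollary}\label{cor:mean}
If $\chi$ is admissible, then $\chi^G$ is a $G$-invariant admissible filtration of $\bR$, with $\vol(\chi^G)=\vol(\chi)$, $M(\chi^G)=M(\chi)$ and $J(\chi^G)\leq J(\chi)$.
\end{corollary}

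\begin{proof}
Each instance of multiplicativity or admissibility involves at most three bidegrees, and so passes to the limit in Lemma \ref{lem:generic}. On each $R_{m,l}$, the filtration $\chi^G$ has the same weight as $\chi$, and lies between the extreme values of $\chi$.
\end{proof}

\section{Equivariant K-semistability}

We now return from admissible filtrations to test configurations.

\begin{theorem}\label{thm:reg}
Let $\chi$ be a $G$-invariant admissible filtration with $M(\chi)<+\infty$. There is a sequence of $G$-invariant data $x_p$ such that $\chi_{x_p}\geq\chi$ on $R$, and
$$\vol(\chi_{x_p})\to\vol(\chi),\qquad\limsup_pM(x_p)\leq M(\chi).$$
\end{theorem}

\begin{proof}
Translate so that $\chi\geq l$ on $R_{m,l}$ whenever $m\leq l$. The spaces
$$W_k=\bigoplus_{j\geq0}z^{-j}F^jR_k$$
form a graded linear series on $X\times\pr^1$, birational in large degree, of volume $\Omega=(n+1)V\vol(\chi)$. From now on $k$ and $p$ run through large factorials. By functorial resolution \cite{Kol}, there is a $G$-equivariant model $Y_k$ on which the moving part $kP_k$ of $W_k$ is free. The $P_k$ are nef, increasing and bounded above, and $P_k^{n+1}\to\Omega$ by (P1). For every class $D$ on a model, the limit
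$$\gamma\cdot D=\lim_kP_k^n\cdot D$$
exists, by monotonicity when $D$ is ample. For a model $Y$ we put $A_Y=\sum b_iA(v_i)E_i$.

\smallskip\noindent\emph{Step 1: an entropy bound.} Fix a model $Y$, and let $w$ be the Gauss extension of $v\in\Xdiv$. We have
$$K_Y+Y_{0,\mathrm{red}}=K_{X\times\pr^1}+Y_0+A_Y+H$$
with $H$ effective, and $(Y,Y_{0,\mathrm{red}})$ is log canonical. Hence $w(A_Y)\leq A(v)$. By construction, also $w(P_k-L)\leq\phi_{\chi,k}(v)$.

The sections of $lP_k+m(K+A_Y)$ are spanned by elements $sz^{-j}$ with $s\in R_{m,l}$ and $j\geq0$. By the previous paragraph, these satisfy $v(s)+mA(v)+l\phi_{\chi,k}(v)\geq j$ for all $v$. Admissibility gives $\chi(s)\geq j$, and so
$$\vol\big(P_k+\eps(K+A_Y)\big)\leq(n+1)\vol(L+\eps K)\vol_\eps(\chi).$$
We apply (P2), let $k\to\infty$, and then let $\eps\to0$. The result is
\begin{equation}\label{eq:ent}
\gamma\cdot A_Y\leq Vh,\qquad\text{where }h=M(\chi)-\frac{\gamma\cdot K-n\kappa\vol(\chi)}{V}.
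\end{equation}

\smallskip\noindent\emph{Step 2: the data.} Take $Y=Y_p$, let $\Sigma=\{v_i\}$ correspond to the components of $Y_0$, and put $t_i=\lim_k\phi_{\chi,k}(v_i)$. For each $\eps\geq0$ the datum $(\Sigma,t+\eps A)$ is $G$-invariant, and its filtration dominates $\chi$ on $R$.

The pushforwards of the $P_k$ to $Y$ converge to $\cL_t-N$, where $N$ is the asymptotic fixed divisor of $L$ away from $Y_0$. By (P3) there are positive numbers $\eta_p\to0$ with $P_k\leq(1+\eta_p)P_p$ for all $k\geq p$. Hence $\cL_t-N\leq(1+\eta_p)P_p$. Sections of $\lfloor k(\cL_t+\eps A_Y)\rfloor$ lie in $R_k[z^{-1}]$, so they vanish along $kN$. Therefore
$$\vol(\cL_t+\eps A_Y)\leq\vol\big((1+\eta_p)P_p+\eps A_Y\big).$$

The Khovanskii--Teissier inequality gives $\vol(\alpha)\,\Omega^n\leq(\gamma\cdot\alpha)^{n+1}$ for every big class $\alpha$. Moreover $\gamma\cdot P_p\leq\Omega$. With \eqref{eq:volY} and \eqref{eq:ent}, we find
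$$S_L(t+\eps A)\leq\vol(\chi)\Big(1+\eta_p+\frac{\eps Vh}{\Omega}\Big)^{n+1}=\vol(\chi)+\eps h+O(\eta_p+\eps^2),$$
uniformly in $p$. Let $\eps_p=\eta_p^{1/2}$ and $x_p=(\Sigma,t+\eps_pA)$. Then $\vol(\chi_{x_p})\to\vol(\chi)$. Since $S_L$ is concave and $S_L(t)\geq\vol(\chi)$,
\begin{equation}\label{eq:ent2}
\int A\,d\MA(x_p)\leq\frac{S_L(t+\eps_pA)-S_L(t)}{\eps_p}\leq h+O(\eps_p).
\end{equation}

\smallskip\noindent\emph{Step 3: the energy term.} Let $\cL_p\geq P_p$ be the divisor on $Y_p$ associated with $x_p$. The function $\eps\mapsto\vol(\cL_p+\eps K)^{1/(n+1)}$ is concave, and its value at $0$ tends to $\Omega^{1/(n+1)}$. By (P2), for small $\eps$ of either sign,
$$\liminf_p\vol(\cL_p+\eps K)\geq\Omega+(n+1)\eps\,\gamma\cdot K-C\eps^2.$$
A concave function lies below its tangent, so this forces $\langle\cL_p^n\rangle\cdot K\to\gamma\cdot K$. By \eqref{eq:volY}, the term $\nabla_KS_L$ in $M(x_p)$ thus converges to $(\gamma\cdot K-n\kappa\vol(\chi))/V$. Adding \eqref{eq:ent2} completes the proof.
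\end{proof}

\begin{corollary}\label{cor:reg}
Let $Z$ be a torus in $G$ and $\delta\geq0$. If $M(x)\geq\delta|\chi_x|_Z$ for all $G$-invariant data, then $M(\chi)\geq\delta|\chi|_Z$ for all $G$-invariant admissible filtrations.
\end{corollary}

\begin{proof}
In Theorem \ref{thm:reg}, the ordered jumping numbers of $(\chi_{x_p})_\xi$ on $R_k$ dominate those of $\chi_\xi$. By \eqref{eq:twist}, the numbers $|(\chi_{x_p})_\xi|$ and $|\chi_\xi|$ therefore differ by at most $2(\vol(\chi_{x_p})-\vol(\chi))$, uniformly in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
K-semistability implies $\beta\geq0$ by Proposition \ref{prop:DR}. Conversely, suppose $\beta\geq0$ on $G$-invariant measures. The same proposition gives $M\geq0$ on $G$-invariant data. For an arbitrary datum $x$, Corollaries \ref{cor:mean} and \ref{cor:reg} then give $M(x)=M(\chi_x^G)\geq0$.
\end{proof}

\section{Equivariant uniform K-stability}

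\subsection{Estimates in a fixed bidegree}

We first show that the asymptotic invariants $M$ and $J$ control an admissible filtration in each bidegree.

\begin{lemma}\label{lem:upper}
Suppose $(X,L)$ is K-semistable. There is a constant $C$ such that every admissible $\chi$ with $\vol(\chi)=0$ satisfies
$$\chi(s)\leq2mM(\chi)+C(m+l)J(\chi)\qquad\text{for all }0\neq s\in R_{m,l}.$$
\end{lemma}

\begin{proof}
For $m=0$ we have $\chi(s)\leq lJ(\chi)$, so let $m\geq1$. By Corollary \ref{cor:reg} for the trivial group, $M$ is nonnegative on admissible filtrations. Fix $\eta>J(\chi)$ and put $e=\chi(s)+\eta l$. We may assume $e>0$.

Let $\chi'$ be the admissible filtration equal to $\min\{\chi,-\eta q\}$ on each $R_{m',q}$, and put $I(\eps)=\vol_\eps(\chi)-\vol_\eps(\chi')$. Since $M(\chi')\geq0$,
\begin{equation}\label{eq:I}
\liminf_{\eps\to0^+}\frac{I(\eps)-I(0)}{\eps}\leq M(\chi).
\end{equation}
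Now $I(\eps)$ is the limit of the average of $\max\{\lambda/q+\eta,0\}$, over the jumping numbers $\lambda$ of $R_{\eps q,q}$. In particular $0\leq I(0)\leq2\eta$.

All terms of this average are nonnegative, so we may bound their sum from below using the subspace $s^pR_k$, where $p=\eps q/m$, $k=\theta q$ and $\theta=1-\eps l/m$. On this subspace, the jumping numbers of $\chi+\eta q$ exceed those of $\chi+\eta k$ on $R_k$ by at least $pe$. Asymptotically at least half of the latter are nonnegative, by \eqref{eq:markov}. Thus
$$I(\eps)\geq\frac{\theta^nV}{\vol(L+\eps K)}\Big(\theta I(0)+\frac{\eps e}{2m}\Big).$$
Comparing with \eqref{eq:I} gives
$$\frac e{2m}\leq M(\chi)+I(0)\Big(\frac{(n+1)l}m+\frac{n|\kappa|}V\Big).$$
We conclude by letting $\eta$ decrease to $J(\chi)$.
\end{proof}

Let $\cK_l\subset R_{1,l}$ be the space of sections $s$ for which there is $\delta>0$ with
$$v(s)+(1-\delta)A(v)\geq l\sigma(v)\qquad\text{for all }v\in\Xdiv.$$
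One $\delta$ works for the whole finite-dimensional space. It is $G$-stable, and $\cK_l\cdot R_k\subset\cK_{l+k}$.

\begin{lemma}\label{lem:lower}
Let $\chi_j$ be admissible filtrations with $\vol(\chi_j)=0$ and $J(\chi_j)\to0$. Then $\liminf_j\min_{\cK_l}\chi_j\geq0$ for each $l$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. By \eqref{eq:markov}, the volume of the series $(\{\chi_j\geq-\eta k\}\cap R_k)_k$ tends to $V$. By (P1) we may choose degrees $k_j$ in which the normalised moving and fixed parts $L=P'_j+N_j$ of this series satisfy $(P_j')^n\to V$.

Let $P_k$ be the normalised moving part of $R_k$, for $k$ a multiple of $k_j$. The divisor $P_k-P'_j$ is effective. By (P3), $\delta_jL-(P_k-P'_j)$ is big for some rational $\delta_j\to0$ independent of $k$. Then (P4) gives $v(P_k-P_j')\leq C\delta_jA(v)$. Letting $k\to\infty$ we obtain
$$\phi_{\chi_j,k_j}(v)\geq-\eta-v(N_j)\geq-\eta-\sigma(v)-C\delta_jA(v).$$
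By admissibility, $\chi_j\geq-l\eta$ on $\cK_l$ for all large $j$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
There is $l_0$, depending only on $(X,L)$, with the following property. For every admissible $\chi$ with $J(\chi)>0$ and every $l\geq l_0$, there is $0\neq s\in\cK_l$ with $\chi(s)\geq l(\vol(\chi)+J(\chi)/2)$.
\end{lemma}

\begin{proof}
Let $\lambda=\vol(\chi)+J(\chi)/2$. By \eqref{eq:markov} and (P1), for some $k$ the normalised moving and fixed parts $L=P+N$ of $F^{k\lambda}R_k$ satisfy $P^n\geq2^{-2n-2}V$. Fix a very ample $H$ on $X$. By (P2), $lP-(n+1)H$ is big for all $l\geq l_0$, where $l_0$ is independent of $\chi$. So there is an effective $D\sim_\Q lL-(n+1)H$ on $X$ with $v(D)\geq l\,v(N)$ for all $v$.

By Nadel vanishing and Castelnuovo--Mumford regularity, $\cO_X(K+lL)\otimes\mathcal J(D)$ is globally generated \cite[Section 9.4]{Laz}. Let $s$ be a nonzero section. On a log resolution, the log discrepancies of $(X,D-\dv(s))$ are positive. Hence there is $\delta>0$ with
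$$v(s)+(1-\delta)A(v)\geq v(D)\geq l\,v(N)$$
for all $v$. As $v(N)\geq\sigma(v)$, we have $s\in\cK_l$. As $\phi_{\chi,k}(v)\geq\lambda-v(N)$, admissibility gives $\chi(s)\geq l\lambda$.
\end{proof}

\subsection{Semistable filtered algebras}

The next statement produces automorphisms from a filtration whose average is trivial.

\begin{proposition}\label{prop:tannaka}
Let $T\subset G$ be a torus whose image is a maximal torus of $\Bir(X,L)$. Let $\cS\subset\bR$ be a $G$-stable bigraded subalgebra containing $s_0R$ for some $0\neq s_0\in R_{1,l_0}$. Let $\chi$ be a $T$-invariant multiplicative filtration of $\cS$, for which each $\cS_{m,l}$ is a semistable filtered $G$-module of slope zero. Then there are $a,b\in\R$ and $\xi\in N(T)_\R$ such that
$$\chi(s)=am+bl+\langle\xi,\alpha\rangle$$
for every eigenvector $s\in\cS_{m,l}$ of weight $\alpha$.
\end{proposition}

\begin{proof}
Consider the category of semistable filtered $G$-modules of slope zero, with equivariant filtered maps. For any morphism, the coimage has nonnegative weight and the image has nonpositive weight. The map between them is a filtered bijection, so both weights vanish and the morphism is strict. The category is therefore abelian. It is closed under duals, and under tensor products by Lemma \ref{lem:generic}. So it is Tannakian, and both the forgetful functor and $\gr$ are fibre functors.

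On the Tannakian subcategory generated by the $\cS_{m,l}$, the isomorphisms between these two functors form a nonempty affine scheme \cite[Theorem 3.2]{DeM}. Its coordinate ring has countable dimension, so it has a $\C$-point. The multiplication maps of $\cS$ are morphisms, hence $\gr\cS\cong\cS$ as bigraded algebras.

We next consider any grading of $\cS$ which refines the bigrading, and whose degrees generate a torsion-free group $\Lambda$. We claim that it induces a grading of $R$ whose degrees generate a group of rank $\operatorname{rk}\Lambda-1$.

The bihomogeneous fractions of $\cS$ are all the rational sections of the bundles $mK+lL$. A rational section $u$ of $kL$ lies in $R_k$ if and only if there is a bihomogeneous $s\neq0$ with $su^p\in\cS$ for all $p\geq0$. So every bigraded automorphism of $\cS$ preserves $R$, and hence also the nonzero space $\{s\in\cS_{1,l_0}:sR\subset\cS\}$. Applying this to the action of $\operatorname{Hom}(\Lambda,\C^*)$, we find a $\Lambda$-homogeneous $s\neq0$ in this space, and each $sR_k$ is a $\Lambda$-graded subspace of $\cS$. This grades $R$. Since $R$ and $s$ generate all bihomogeneous fractions, and $s$ has $m=1$, the claim follows.

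Let $\rho$ be the dimension of a maximal torus of $\Aut(R)$. The claim gives $\operatorname{rk}\Lambda\leq\rho+1$ for every such grading. By the hypothesis on $T$, equality holds for the grading by $(m,l,\alpha)$. Now $\gr\cS\cong\cS$ is graded by quadruples $(m,l,\alpha,\lambda)$, where $\lambda$ is the value of $\chi$. The projection forgetting $\lambda$ thus preserves the rank of the group generated by these quadruples, so it is injective on that group. Hence $\lambda$ is a linear function of $(m,l,\alpha)$.
\end{proof}

\subsection{From invariant measures to uniform K-stability}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}(iii)]
Suppose $(X,L)$ is $G$-divisorially stable, and that the image of $T$ is a maximal torus of $\Bir(X,L)$. By part (i), $(X,L)$ is K-semistable, so twisting a datum preserves $M$. By Proposition \ref{prop:DR} and Corollary \ref{cor:reg}, there is $\delta>0$ with $M\geq\delta|\cdot|_Z$ on $G$-invariant admissible filtrations.

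\smallskip\noindent\emph{Step 1: normalisation.} Suppose $(X,L)$ is not $T$-uniformly K-stable. After scaling and twisting, there are $T$-invariant data whose filtrations $\chi_j$ satisfy
$$1\leq|\chi_j|_T\leq|\chi_j|\leq2,\qquad M(\chi_j)\to0.$$
By Corollary \ref{cor:mean}, $|\chi_j^G|_Z\to0$, so there are $\zeta_j\in N(Z)_\Q$ with $|(\chi_j^G)_{\zeta_j}|\to0$. The numbers $|\chi_j^G|\leq2J(\chi_j)$ are bounded, hence so are the $|\zeta_j|$, by \eqref{eq:twist}.

Each $R_{m,l}$ is the direct sum of its $Z$-eigenspaces as a filtered $G$-module. So taking the $G$-mean commutes with twisting by $\zeta_j$. After this twist and a translation, we have
$$\vol(\chi_j)=0,\quad|\chi_j|_T\geq1,\quad J(\chi_j)\leq C,\quad M(\chi_j)\to0,\quad J(\chi_j^G)\to0.$$

\smallskip\noindent\emph{Step 2: the limit.} Fix a nonprincipal ultrafilter on $\mathbb N$, take all limits along it, and let $\Bbbk$ be the corresponding ultrapower of $\C$. For $s=(s_j)\in R_{m,l}\otimes\Bbbk$, put
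$$\chi_\infty(s)=\lim_j\chi_j(s_j),\qquad\bar\chi_\infty(s)=\lim_j\chi_j^G(s_j).$$
By Lemma \ref{lem:upper}, $\bar\chi_\infty(s)\leq0$ whenever $s\neq0$, and the $\chi_j$ are uniformly bounded above on $R_{m,l}\setminus\{0\}$. The spaces $\cS_{m,l}=\{\bar\chi_\infty\geq0\}$ form a $G(\Bbbk)$-stable subalgebra $\cS$ of $\bR\otimes\Bbbk$. By Lemma \ref{lem:lower} it contains every $\cK_l\otimes\Bbbk$. In particular it contains $s_0R$, for an eigenvector $s_0$ of $T$ in the space $\cK_{l_0}$, which is nonzero by Lemma \ref{lem:nonzero}.

Let $U_j\subset R_{m,l}$ be the step of $\chi_j^G$ corresponding to those ordered jumping numbers which tend to zero. Then $\cS_{m,l}$ is the ultraproduct of the $U_j$. The weight of $\chi_j$ on $U_j$ tends to zero. Together with the upper bound, this shows that $\chi_j$ is uniformly bounded on $U_j\setminus\{0\}$. So $\chi_\infty$ is a real-valued filtration of $\cS$, which is multiplicative and $T$-invariant.

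Using adapted bases, the weight of $\chi_\infty$ on an ultraproduct of subspaces is the limit of their weights. A $G(\Bbbk)$-stable subspace of $\cS_{m,l}$ is an ultraproduct of $G$-stable subspaces, so has nonpositive weight. Thus $\cS_{m,l}$ is semistable of slope zero.

The field $\Bbbk$ is algebraically closed and has the cardinality of $\C$. It is therefore isomorphic to $\C$ over a countable field of definition of $(X,L,G,T)$, and Proposition \ref{prop:tannaka} applies to $\cS$. It gives $\chi_\infty=am+bl+\langle\xi,\alpha\rangle$ on eigenvectors.

\smallskip\noindent\emph{Step 3: a contradiction.} The space $\cS_{1,l}$ has weight zero, and it contains $s_0R_{l-l_0}\otimes\Bbbk$ with codimension $o(l^n)$. The characters of $T$ on $R_{1,l}$ have size $O(l)$. Letting $l\to\infty$ gives $b+\vol(\xi)=0$.

Put $\psi_j=(\chi_j)_{-\xi}-bl$. This filtration is admissible, being a limit of filtrations of data. It has $\vol(\psi_j)=0$ and $J(\psi_j)\geq|\chi_j|_T/2\geq1/2$. For each $l\geq l_0$, Lemma \ref{lem:nonzero} provides $0\neq s_j\in\cK_l$ with $\psi_j(s_j)\geq l/4$. But the limit of the $\psi_j$ is constantly $a$ on $\cS_{1,l}\setminus\{0\}$. So $a\geq l/4$ for all large $l$, which is absurd.
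\end{proof}

\subsection{The converse}

\begin{lemma}\label{lem:product}
Let $\C^*$ act on $R$ by graded automorphisms, not all scalar. The two opposite filtrations of $R$ defined by its weights come from data $x^\pm$, each supported on one valuation, and $M(x^+)+M(x^-)=0$.
\end{lemma}

\begin{proof}
The action extends to rational sections of $mK+lL$. We have $\C(X)=F(\tau)$, where $F$ is the field of invariants and $\tau$ is semi-invariant. The two filtrations of $R$ are of the form $v^\pm+kt^\pm$, where $v^\pm$ are equal multiples of the orders of vanishing at $\tau=0$ and $\tau=\infty$. This defines $x^\pm$. By \eqref{eq:form}, with $v_B$ trivial, $\chi_{x^+}+\chi_{x^-}$ vanishes on semi-invariant elements of $\bR$.

Let $kP_k$ be the moving part of $R_k$ on a resolution $X_k$. For $k$ dividing $l$, the subspace $U=H^0(X_k,mK_{X_k}+lP_k)$ of $R_{m,l}$ is independent of the resolution, and so is stable under $\C^*$. A finite-dimensional stable subspace of $F(\tau)$ lies in $F[\tau^{\pm1}]$, so $U$ is spanned by semi-invariants. The two weights of $U$ therefore sum to zero.

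By (P1) and (P2), $\liminf_k\vol(P_k+\eps K_{X_k})\geq V+n\kappa\eps-C\eps^2$. For $m=\eps l$, the relative codimension of $U$ is thus $o(\eps)$, once we let $l\to\infty$ and then $k\to\infty$. Both filtrations are linearly bounded, so $\vol_\eps(\chi_{x^+})+\vol_\eps(\chi_{x^-})=o(\eps)$, as required.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}(iii)]
Suppose $(X,L)$ is $T$-uniformly K-stable, and let $\mu$ be a $G$-invariant divisorial measure. Every datum supported on $\operatorname{supp}\mu$ is $T$-invariant, so $\beta(\mu)\geq\delta\|\mu\|_T^\circ$ by Proposition \ref{prop:DR}. By convexity there is a $G$-invariant $x$ with $\MA(x)=\mu$. The convex function $\xi\mapsto|(\chi_x)_\xi|$ is invariant under the normaliser of $T$, which acts on $N(T)_\R$ through a finite group with fixed space $N(Z)_\R$. Hence $|\chi_x|_T=|\chi_x|_Z$, and $(X,L)$ is $G$-divisorially stable.

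Suppose the image of $T$ is not a maximal torus of $\Bir(X,L)$. Then the torus of $\Aut(R)$ generated by $T$ and the scalars lies in a strictly larger torus $T'$. The function $\xi\mapsto|\xi|$ is a seminorm on $N(T')_\R$. If $|\xi|=0$, then $J(\xi)=J(-\xi)=0$ by \eqref{eq:markov}, so $\xi$ is scalar. Thus some $\xi\in N(T')$ has $|\xi|_T>0$. The data $x^\pm$ of Lemma \ref{lem:product} are $T$-invariant, so $M(x^+)$ and $M(x^-)$ are both positive. This contradicts that lemma.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, part (ii) being the case of (iii) in which $T$ is trivial.

\begin{remark}\label{rmk:sing}
Theorem \ref{thm:main} holds for any normal $\Q$-Gorenstein projective variety $X$, with no further restriction on its singularities. Indeed, let $X'\to X$ be an equivariant resolution, and write $K_{X'}=K_X+E$. As in Example \ref{ex:cusp}, $\nabla_ES_L=\sum\mu_iv_i(E)$, while $A_X(v)=A_{X'}(v)+v(E)$. So $M$, $\beta$ and the norms are the same on $X$ and on $X'$.
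\end{remark}

\end{document}
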